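\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\frX{\mathfrak{X}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frb{\mathfrak{b}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frp{\mathfrak{p}}
\newcommand\frm{\mathfrak{m}}
\newcommand\Mbar{\overline{\mathfrak{M}}}
\newcommand\Bun{\mathrm{Bun}}
\newcommand\GL{\mathrm{GL}}
\newcommand\At{\mathrm{At}}
\newcommand\rel{\mathrm{rel}}
\newcommand\pr{\mathrm{pr}}
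\newcommand\sfp{\mathsf{p}}
\newcommand\ph{\varphi}
\newcommand\om{\omega}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\title{The global nilpotent cone for degenerating curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D24, 14H60}
\keywords{Global nilpotent cone, stable curves, curve singularities, level structures}

\begin{document}

\begin{abstract}
Nadler and Yun lifted the relative nilpotent cone of a family of smooth curves bijectively to a conic Lagrangian. We extend their theorem across the boundary of the moduli of stable curves, in the logarithmic cotangent bundle. More generally, we construct the lifting for degenerations to reduced Gorenstein curves with arbitrary level structure. When the singular fibers are hyperbolic, the lifting and its fibers are Lagrangian exactly when a finite orbit condition holds. For $\GL_n$ with $n\ge6$, this condition allows nodes and no other singularity. We also find the optimal order of the pole along the boundary for $\GL_n$, which is $1-1/n$.
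\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nilpotent cones in families}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero. Fix a Borel subgroup $B$ with unipotent radical $N$, and put $\cB=G/B$. The nilpotent Higgs bundles on a projective curve $X$ form the {\em global nilpotent cone} $\cN_X\subset T^*\Bun_G(X)$, which is the singular support condition of the Betti geometric Langlands correspondence.

In a family of curves $\pi:\frX\to S$, these cones form a closed subset $\cN^{\rel}_\pi$ of the relative cotangent stack of $\Bun_G(\pi)\to S$. Singular supports, however, live in the absolute cotangent stack. For smooth $\pi$, Nadler and Yun \cite[Theorems 1.2.1 and 4.4.3]{NY} show that exactly one closed conic Lagrangian $\cN_\pi\subset T^*\Bun_G(\pi)$ projects bijectively to $\cN^{\rel}_\pi$. They also allow reductions to $B$ or $N$ at marked points. F\ae rgeman and Kj\ae rsgaard \cite{FK} have since proved their conjecture that the resulting unramified automorphic categories are locally constant.

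Automorphic gluing \cite{NY-glue} concerns curves that become singular. This paper determines how the theorem of Nadler and Yun extends to singular curves and to other level structures.

\subsection{The universal nilpotent cone over stable curves}
Let $\pi$ be the universal curve over $\Mbar_{g,m}$. Let $\Bun(\pi)$ classify $G$-bundles on its fibers, with reductions to $B$, or to $N$, at the marked points. Write $T^*_{\log}\Bun(\pi)$ for the cotangent stack with logarithmic poles along the boundary. By a Lagrangian in it we mean the closure of a Lagrangian lying over the locus of smooth curves.

\begin{theorem}\label{th:intro stable}
Exactly one closed conic Lagrangian $\cN_\pi\subset T^*_{\log}\Bun(\pi)$ projects bijectively to $\cN^{\rel}_\pi$ over all of $\Mbar_{g,m}$. The projection is a finite universal homeomorphism.
\end{theorem}

\subsection{Spherical singularities and level structures}
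For a finite $k$-scheme $\Sigma$ and a smooth variety $Y$, let $Y(\Sigma)$ be the variety of maps $\Sigma\to Y$. A {\em level} on a curve consists of a finite subscheme $\Sigma$ of its smooth locus and a closed subgroup $K\subset G(\Sigma)$.

\begin{defn}\label{d:sph}
The level $K$ is {\em spherical} if it has finitely many orbits on $\cB(\Sigma)$. A singular point of a reduced curve, with complete local ring $\cO$ and normalization $\wt\cO$, is {\em spherical} if $G(\cO)$ has finitely many orbits on $\cB(\wt\cO)$.
\end{defn}

For a general degeneration, vector fields on $S$ that lift locally to $\frX$ take the place of logarithmic vector fields. They define a cotangent stack $T^*_\Theta\Bun_K(\pi)$; see \S\ref{ss:families}.

\begin{theorem}[See Theorems \ref{th:main} and \ref{th:fiber} for full statements]\label{th:intro main}
Let $\pi$ be a generically smooth family of reduced Gorenstein curves with any level $K$.
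\begin{enumerate}
\item The relative nilpotent cone lifts canonically and homeomorphically to a closed cone $\cN_\pi\subset T^*_\Theta\Bun_K(\pi)$.
\item Assume that the singular fibers are hyperbolic (for example, that their dualizing sheaves are ample). Then $\cN_\pi$ and all the $\cN_{\frX_s}$ are Lagrangian if and only if $K$ and all singular points of the fibers are spherical.
\end{enumerate}
For a single reduced projective curve, the criterion in (2) holds with no Gorenstein or hyperbolicity assumption.
\end{theorem}

If the criterion fails in a one-parameter family, then no closed conic Lagrangian maps onto $\cN^{\rel}_\pi$. The next result therefore shows that, for most groups, nodal curves are the full range of the theorem.

\begin{theorem}\label{th:intro class}
Nodes are spherical for every $G$.
\begin{enumerate}
\item If $G$ has a simple factor not of type $A_1,A_2,A_3,A_4$ or $B_2$, then no other singularity is spherical.
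\item For all remaining groups, the cusp $y^2=x^3$ is spherical.
\item For $G=\GL_2$, a planar singularity is spherical if and only if it is of type $ADE$.
\end{enumerate}
\end{theorem}

For example, the global nilpotent cone for $\GL_n$ on a cuspidal curve is Lagrangian if and only if $n\le5$.

\subsection{The pole along the boundary}
Let $t$ be a local equation of a boundary divisor of $\Mbar_{g,m}$, and let $\rho$ be the coefficient of $dt/t$ in a logarithmic covector.

\begin{theorem}[See Theorem \ref{th:pole} for the full statement]
Let $G=\GL_n$ with $n\ge2$. Along every arc in $\cN_\pi$ whose generic curve is smooth, $\rho$ vanishes at least to the order of $t^{1/n}$. This order is attained over $\Mbar_g$ for every $g\ge2$.
\end{theorem}

It follows that Theorem \ref{th:intro stable} is false for the ordinary cotangent stack.

\subsection{Earlier work and scope}
The Lagrangian property for a smooth curve is due to Laumon \cite{Lau}, Faltings \cite{Fa} and Ginzburg \cite{Gin}, and for parahoric level to Baraglia, Kamgarpour and Varma \cite{BKV}. Ben-Bassat, Das and Pantev \cite{BDP} prove an isotropy statement and flatness of the Hitchin map for Higgs vector bundles on a nodal degeneration. Hitchin systems over $\Mbar_{g,m}$ are studied in \cite{BDD}. Our isotropy argument develops Ginzburg's, in the form given in \cite[Lemma 3.4.2]{NY}.

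For smooth curves, Kj\ae rsgaard \cite{Kj} constructs $\cN_\pi$ intrinsically by extending a nilpotent Higgs field to the Atiyah bundle. Lemma \ref{l:adapted} gives his extension at a generic point, and it rests on the Bruhat decomposition as his construction does. The contributions of this paper are the lifting across singular fibers and at arbitrary level, the necessary and sufficient criterion, and the order of the pole.

Hyperbolicity is used only to exclude components of $\cN^{\rel}_\pi$ lying over singular fibers, and we do not know whether it can be dropped. Unlike \cite{NY}, we do not consider orbifold curves.

\section{Generalities on nilpotent covectors}

\subsection{Isotropic cones}
Let $M$ be a smooth variety and $\lambda$ the tautological $1$-form on $T^*M$. A closed conic subset $\Lambda\subset T^*M$ is isotropic if and only if $\lambda$ vanishes on its smooth locus. Subvarieties of isotropic varieties are isotropic \cite[Proposition 1.3.30]{CG}, so it is equivalent to ask that $\lambda$ pull back to zero under every map from a smooth variety to $\Lambda$. By generic smoothness, it suffices to test one dominant map to each component. For stacks, these notions are defined on smooth charts, as in \cite[\S2.3]{NY}.

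\begin{lemma}\label{l:limit}
Let $M\to C$ be a smooth map to a smooth curve. Let $\Lambda$ be an irreducible variety with a map to $T^*(M/C)$, dominant over $C$. If the relative tautological form vanishes on a dense open subset of $\Lambda$, then it vanishes on the smooth locus of each reduced fiber $\Lambda_s$.
\end{lemma}
\begin{proof}
Make a sufficiently ramified base change of $C$ and normalize. The new fiber is finite and surjective over the old one. By Abhyankar's lemma, the total space is now smooth over the base at the generic points of this fiber. Near these points the relative form is a generically zero section of a vector bundle, so it is zero.
\end{proof}

\subsection{Adapted reductions}
An element of $\frg^*$ is nilpotent if all homogeneous invariant polynomials of positive degree vanish on it. Let $F\supset k$ be a field, $\cE$ a $G$-torsor over $F$, and $\ph\in\cE(\frg^*)$ a nilpotent element. A parabolic reduction $\cE_P$ is {\em adapted} to $\ph$ if $\ph$ kills $\cE_P(\frp)$.

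A {\em lift} of a $k$-derivation $\partial$ of $F$ is a $G$-invariant derivation of $\cO_\cE$ extending $\partial$. The lifts form a torsor under $\cE(\frg)$.

\begin{lemma}\label{l:adapted}
Adapted reductions exist over $F$. If $v_P$ and $v_Q$ are lifts of $\partial$ tangent to adapted reductions $\cE_P$ and $\cE_Q$, then $\ph(v_P-v_Q)=0$.
\end{lemma}
\begin{proof}
There are finitely many nilpotent orbits, so the equivariant map $\cE\to\frg^*$ given by $\ph$ factors through the orbit of some $e\in\frg^*(k)$. The Jacobson--Morozov parabolic $P$ of $e$ contains the stabilizer of $e$, and $e$ kills $\frp$. This gives an adapted reduction.

Similarly, the map $\cE\to G/P\times G/Q$ given by two reductions factors through one of the finitely many $G$-orbits. Thus both reductions come from a single reduction to the stabilizer of a point of that orbit. A lift $v$ of $\partial$ to this last torsor is tangent to $\cE_P$ and to $\cE_Q$. Hence $\ph$ kills $v_P-v$ and $v_Q-v$.
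\end{proof}

Consequently $\ph$ has a canonical linear extension $\psi$ to invariant derivations: it is the extension that kills the derivations tangent to an adapted reduction. Suppose $\cE$ is trivialized and the reduction is $hP$, with $h\in G(F)$. Then $\partial+\partial h\cdot h^{-1}$ is tangent to the reduction, so
\begin{equation}\label{psi}
\psi(\partial)=-\langle\ph,\partial h\cdot h^{-1}\rangle .
\end{equation}
The construction commutes with scaling $\ph$, so it also applies when $\ph$ takes values in a line.

\section{Universal nilpotent cone}

\subsection{Curves with level}
Let $X$ be a reduced projective curve with dualizing sheaf $\om$ and level $(\Sigma,K)$. Let $\Bun_1(X)$ classify $G$-bundles trivialized on $\Sigma$, and put $\Bun_K(X)=\Bun_1(X)/K$. These stacks are smooth and equidimensional. By Serre duality, a covector on $\Bun_K(X)$ at $\cE$ is a Higgs field $\ph\in H^0(X,\cE(\frg^*)\otimes\om(\Sigma))$ whose {\em polar part}
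\[
\bar\ph\in\frg(\Sigma)^*,\qquad \bar\ph(a)=\Res_\Sigma\langle\ph,a\rangle,
\]
kills $\Lie K$. Let $\cN_X\subset T^*\Bun_K(X)$ be the closed subset where $\ph$ is nilpotent at the generic points of $X$. All cotangent stacks are classical, and all nilpotent cones carry the reduced structure.

Let $\sigma$ be the set of points of $\Sigma$ at which the image of $K$ in $G$ lies in a Borel subgroup. A connected Gorenstein curve is {\em hyperbolic} if $\om(\sigma)$ has positive total degree and nonnegative degree on each irreducible component.

\subsection{Families}\label{ss:families}
Let $S$ be a smooth connected scheme or Deligne--Mumford stack of finite type over $k$. A {\em family} over $S$ consists of:
\begin{itemize}
\item a flat projective map $\pi:\frX\to S$ whose geometric fibers are connected reduced Gorenstein curves;
\item a closed embedding over $S$ of $S\times\Sigma$ into the smooth locus of $\pi$;
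\item a locally free subsheaf $\Theta\subset T_S$ whose sections lift, locally on $\frX$, to vector fields on $\frX$.
\end{itemize}
We require that the open subset $S^\circ$ over which $\pi$ is smooth and $\Theta=T_S$ be nonempty.

For smooth $\pi$ we may take $\Theta=T_S$. If $\pi$ is nodal, and smooth outside a normal crossing divisor $D$, we may take $\Theta=T_S(-\log D)$. Indeed, a node has \'etale local equation $xy=f$ with $f$ invertible off $D$, and a logarithmic field $v$ lifts by
\begin{equation}\label{node lift}
x\mapsto0,\qquad y\mapsto (v(f)/f)\,y .
\end{equation}
For a one-parameter smoothing with parameter $t$, we may take $\Theta=t^jT_S$ with $j\gg0$. This works because the obstruction to lifting lies in a coherent sheaf supported at the singular points.

Fix $K\subset G(\Sigma)$. Let $\Pi:\Bun_K(\pi)\to S$ be the relative moduli stack, and $\cN^{\rel}_\pi\subset T^*(\Pi)$ the relative nilpotent cone. For a smooth chart $M\to\Bun_K(\pi)$, let $\Theta_M\subset T_M$ be the preimage of $\Theta\otimes\cO_M$. The dual vector bundle $T^*_\Theta M$ surjects onto $T^*(M/S)$. The preimages in $T^*_\Theta M$ of $T^*(\Pi)|_M$ descend to a stack with an affine map
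\[
\pr:T^*_\Theta\Bun_K(\pi)\to T^*(\Pi).
\]
A closed subset of $T^*_\Theta\Bun_K(\pi)$ is {\em Lagrangian} if it is the closure of a Lagrangian in $T^*\Bun_K(\pi)|_{S^\circ}$.

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Consider a family as above and any closed subgroup $K\subset G(\Sigma)$.
\begin{enumerate}
\item There is a canonical closed conic substack $\cN_\pi\subset T^*_\Theta\Bun_K(\pi)$ such that $\pr:\cN_\pi\to\cN^{\rel}_\pi$ is finite, and bijective on points with values in any field. In particular, this map is a universal homeomorphism.
\item Suppose that $K$ and all singular points of the fibers are spherical, and that the singular fibers are hyperbolic. Then $\cN_\pi$ and all the $\cN_{\frX_s}$ are Lagrangian. No other closed conic Lagrangian projects bijectively to $\cN^{\rel}_\pi$.
\item Conversely, if all the $\cN_{\frX_s}$ are isotropic, then $K$ and all singular points are spherical. When $\dim S=1$, this conclusion holds as soon as some closed conic Lagrangian projects onto $\cN^{\rel}_\pi$.
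\end{enumerate}
\end{theorem}

By the Bruhat decomposition, nodes and reductions to $B$ or $N$ are spherical (see \S\ref{ss:class}). Stable pointed curves with these levels are hyperbolic, so Theorem \ref{th:intro stable} is a special case. By uniqueness, it restricts to the cone of \cite{NY} over smooth curves.

\begin{cor}
The cone $\cN_\pi$ contains no nonzero covector pulled back from $\Theta^*$.
\end{cor}
\begin{proof}
All multiples of such a covector would lie in one fiber of $\pr$.
\end{proof}

We prove part (1) now, and parts (2) and (3) in \S\ref{s:Lag}.

\subsection{Construction and closedness}
First take $K=1$. Let $M$ be a smooth affine chart of $\Bun_1(\pi)$, with curve $X_M\to M$ and universal bundle $\cE$.

\subsubsection{Covectors from the Atiyah bundle}
The scheme $X_M$ is Cohen--Macaulay, and it is smooth over $M$ outside a subset of codimension at least two. Its relative tangent sheaf is reflexive, so it equals $\om^{-1}$. Hence the invariant vector fields on $\cE$ relative to $M$ form a vector bundle
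\[
0\to\cE(\frg)\to\At\to\om^{-1}\to0 .
\]
Put $\cA=\At(-\Sigma)$.

An {\em admissible lift} of $v\in\Theta_M$ is an invariant vector field on $\cE$ lying over $v$ that restricts to $v\times0$ on $\cE|_{M\times\Sigma}=M\times(\Sigma\times G)$. Admissible lifts exist locally on $X_M$. Away from $\Sigma$ this follows from the assumption on $\Theta$. Near $\Sigma$, use a relative coordinate and a trivialization extending those of $\Sigma$.

The admissible lifts of $v$ form an $\cA$-torsor. Its class defines a linear map $\kappa:\Theta_M\to R^1\pi_*\cA$. For an $M$-scheme $Z$ and a homomorphism $\psi:\cA_Z\to\om_{X_Z/Z}$, define
\[
[\psi]\in (T^*_\Theta M)(Z),\qquad [\psi](v)=\tr\bigl(\psi(\kappa(v))\bigr),
\]
where $\tr:R^1\pi_*\om\to\cO_Z$ is the trace map. This commutes with base change in $Z$ and with pullback to finer charts. For $v\in T_{M/S}$, the class $\kappa(v)$ comes from the Kodaira--Spencer class of the bundle in $R^1\pi_*\cE(\frg)(-\Sigma)$. Therefore $\pr[\psi]$ is the Higgs field $\psi|_{\cE(\frg)(-\Sigma)}$.

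Let $\xi$ be a point of $\cN^{\rel}_\pi|_M$ with values in a field $L$, and let $\ph$ be its Higgs field. Lemma \ref{l:adapted} extends $\ph$ to a map $\psi_\xi:\cA_L\to\om_{X_L}$ defined at the generic points of $X_L$.

\begin{lemma}\label{l:regular}
The map $\psi_\xi$ is regular on all of $X_L$.
\end{lemma}
\begin{proof}
Work \'etale locally and trivialize $\cE$. Choose a generator $\eta$ of $\om$, the dual generator $\delta$ of $\om^{-1}$, and an equation $u$ of $\Sigma$. Then $\ph=\ph_0\eta/u$ with $\ph_0$ regular. The bundle $\cA_L$ is spanned by $u\frg$ and $u\delta$, so only $u\delta$ needs attention.

Let $\nu:\wt X\to X_L$ be the normalization. Since $G/P$ is proper, an adapted reduction extends to $\wt X$. There it is locally given by a regular map $h$ to $G$. By \eqref{psi},
\[
\psi_\xi(u\delta)=-\langle\ph_0,dh\cdot h^{-1}\rangle\in\nu_*\om_{\wt X}\subset\om_{X_L}.\qedhere
\]
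\end{proof}

We call $\wt\xi=[\psi_\xi]$ the {\em canonical lift} of $\xi$. Its formation commutes with field extension and with scaling.

\begin{lemma}\label{l:DVR}
Let $R$ be a discrete valuation ring. Consider an $R$-point of $\cN^{\rel}_\pi|_M$ with generic point $\xi$ and closed point $\xi_0$. Then $\psi_\xi$ extends to $X_R$, and the extension restricts to $\psi_{\xi_0}$ on the closed fiber.
\end{lemma}
\begin{proof}
At a generic point of the closed fiber, $X_R$ is smooth over $R$ and its local ring is a discrete valuation ring. An adapted reduction $\cE_P$ extends over this ring, and $\ph$ still kills $\cE_P(\frp)$. Here $\At$ is the sum of $\cE(\frg)$ and the Atiyah bundle of $\cE_P$. Thus $\psi_\xi$ is regular at this point, and its reduction is $\psi_{\xi_0}$ by Lemma \ref{l:adapted}.

Together with Lemma \ref{l:regular}, this shows that $\psi_\xi$ is a section of the vector bundle $\cA^*\otimes\om$ outside finitely many points of codimension two. It extends because $X_R$ is Cohen--Macaulay.
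\end{proof}

\subsubsection{Proof of Theorem \ref{th:main}(1)}
Let $\cN_M\subset T^*_\Theta M$ be the closure of the canonical lifts of the generic points of $\cN^{\rel}_\pi|_M$. Any other point $y\in\cN_M$ is a specialization of one of these along a discrete valuation ring. By Lemma \ref{l:DVR} and separatedness, $y$ is the canonical lift of $\pr(y)$. In particular, $\pr$ is injective on $\cN_M$ and preserves residue fields.

Lemma \ref{l:DVR} now verifies the valuative criterion of properness for $\cN_M\to\cN^{\rel}_\pi|_M$. This map is also affine and dominant, so it is finite and surjective. Thus $\cN_M$ is exactly the set of canonical lifts. It is therefore conic, and it descends to the stack.

Changing the trivialization on $\Sigma$ by an element of $G(\Sigma)$ affects neither the admissible lifts nor $\psi_\xi$. The cone just constructed is thus $G(\Sigma)$-stable. For general $K$, we obtain $\cN_\pi$ by imposing $\bar\ph|_{\Lie K}=0$ and dividing by $K$. \qed

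\subsection{The tautological form}
In this subsection $\pi$ is smooth and $\Theta=T_S$. Connectedness of the fibers has not been used so far, and we do not assume it here. The type of a parabolic reduction may then depend on the component.

Let $Z$ be a smooth variety with a map $Z\to\cN^{\rel}_\pi|_M$, and suppose that $\cE$ has an adapted reduction $\cE_P$ over all of $X_Z$. By Lemma \ref{l:adapted} and properness of $G/P$, this can always be arranged by shrinking $Z$. The reduction defines $\psi$ over $Z$, so the canonical lifts form a map $Z\to T^*M$. Restricting the reduction to $\Sigma$ gives a map $y:Z\to Y:=(G/P)(\Sigma)$. The polar part $\bar\ph$ kills the Lie algebra of the stabilizer of $y$, so we also have a map $(y,\bar\ph):Z\to T^*Y$.

\begin{lemma}\label{l:Liouville}
The tautological forms of $T^*M$ and $T^*Y$ have the same pullback to $Z$, up to sign.
\end{lemma}
\begin{proof}
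\'Etale locally on $Z$, write $y=hP(\Sigma)$ with $h:Z\to G(\Sigma)$. Then $h$ trivializes $\cE_P$ along $\Sigma$. Let $\partial$ be a vector field on $Z$. On an open cover of $X_Z$, choose lifts $v_i$ of $\partial$ to $\cE_P$ that are admissible for this trivialization.

In the original trivialization, $v_i$ restricts along $\Sigma$ to $\partial+a$, where $a=\partial h\cdot h^{-1}$. Extend $a$ to local sections $a_i$ of $\cE(\frg)$. The fields $v_i-a_i$ are admissible lifts to $\cE$, and $\psi$ kills $v_i-v_j$. So the first form takes $\partial$ to the trace of the \v Cech cocycle $\langle\ph,a_j-a_i\rangle$. This trace is $\pm\Res_\Sigma\langle\ph,a\rangle=\pm\bar\ph(a)$. The second form takes $\partial$ to $\bar\ph(a)$.
\end{proof}

\begin{prop}\label{p:iso}
If $K$ is spherical, then $\cN_\pi$ is isotropic. Conversely, if $\cN_X$ is isotropic for one smooth curve $X$ with level $K$, then $K$ is spherical.
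\end{prop}
\begin{proof}
If $K$ is spherical, it has finitely many orbits on each $Y=(G/P)(\Sigma)$, because $\cB(\Sigma)$ surjects onto $Y$. The condition $\bar\ph|_{\Lie K}=0$ places $(y,\bar\ph)$ in the union of the conormal bundles of these orbits. This union is isotropic, and Lemma \ref{l:Liouville} applies.

For the converse, put $Y=\cB(\Sigma)$, and let $\Lambda\subset T^*Y$ be the closed cone of covectors conormal to $K$-orbits. Choose a $B$-bundle $\cE_B$, trivialized on $\Sigma$, for which the weights of $\frb^\perp$ give line bundles of positive degree on every component of $X$. Then $H^1(X,\cE_B(\frb^\perp)\otimes\om)=0$. Hence every element of $\frb(\Sigma)^\perp$ is the polar part of a section in $V=H^0(X,\cE_B(\frb^\perp)\otimes\om(\Sigma))$.

Varying the trivialization gives a family of nilpotent Higgs bundles over $G(\Sigma)\times V$ for which $(y,\bar\ph)$ is surjective onto $T^*Y$. The preimage of $\Lambda$ maps to $\cN_X$. By Lemma \ref{l:Liouville}, $\Lambda$ is isotropic, so $\dim\Lambda\le\dim Y$.

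Let $Y_d$ be the union of the orbits of dimension $d$. The fibers of $\Lambda$ over $Y_d$ have dimension $\dim Y-d$, which forces $\dim Y_d\le d$. Thus each $Y_d$ consists of finitely many orbits.
\end{proof}

\section{The Lagrangian property}\label{s:Lag}

\subsection{A single curve}

\begin{theorem}\label{th:fiber}
For a reduced projective curve $X$ with level $K$, the following are equivalent:
\begin{enumerate}
\item $\cN_X$ is isotropic;
\item $\cN_X$ is Lagrangian;
\item $K$ and all singular points of $X$ are spherical.
\end{enumerate}
\end{theorem}

\subsubsection{Singularities as level structures}\label{sss:patch}
Let $\wt X$ be the normalization of $X$. Let $Q\subset X$ and $\wt Q\subset\wt X$ be the subschemes defined by the conductor $I$. A vector bundle on $X$ is the same as a pair of bundles on $\wt X$ and $Q$ identified over $\wt Q$ \cite[Th\'eor\`eme 2.2]{Fer}. This equivalence is exact, respects tensor products, and holds after any base change over $k$. Therefore
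\begin{equation}\label{patch}
\Bun_K(X)\simeq\Bun_{K'}(\wt X),\qquad K'=G(Q)\times K\subset G(\wt Q\sqcup\Sigma).
\end{equation}
Corresponding Higgs fields agree at the generic points, so the nilpotent cones correspond.

At a singular point, the kernel of $G(\wt\cO)\to G(\wt\cO/I)$ lies in $G(\cO)$. It acts transitively on the fibers of $\cB(\wt\cO)\to\cB(\wt\cO/I)$. The orbits in Definition \ref{d:sph} are thus the orbits of $G(\cO/I)$ on $\cB(\wt\cO/I)$. So condition (3) says exactly that $K'$ is spherical.

Let $d_j$ be the degrees of homogeneous generators of $k[\frg^*]^G$. Evaluating these generators on Higgs fields defines the Hitchin map $H$. For singular $X$, its fibers may be computed on $\wt X$.

\begin{lemma}\label{l:Poisson}
For any $X$ and $K$, every fiber of $H$ on $T^*\Bun_K(X)$ has dimension at least $\dim\Bun_K(X)$ at each of its points.
\end{lemma}
\begin{proof}
By \eqref{patch} we may assume that $X$ is smooth. Restrict to a quasi-compact open substack. After enlarging $\Sigma$ and replacing $K$ by its preimage, this substack is $M/K$ with $M\subset\Bun_1(X)$ a smooth algebraic space. Its cotangent stack is $\mu^{-1}(0)/K$, where $\mu$ is the moment map on $T^*M$.

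The map $H$ is defined on all of $T^*M$ and is $K$-invariant. Its components Poisson commute, for the usual reason \cite[\S2.4]{BD}. Namely, let $f$ be an invariant polynomial and $z$ a coordinate at a point $x\notin\Sigma$. The Hamiltonian field of $\ph\mapsto f(\ph/dz)(x)$ reglues the bundle at $x$ by $z^{-1}df(\ph/dz)$. It leaves the Higgs bundle unchanged away from $x$, so it preserves $H$.

Let $W$ be an irreducible component of $\mu^{-1}(0)$, let $w\in W$ be general, and put $T=T_wW$. The conormal bundle of a $K$-orbit passes through $w$ and lies in $W$ near $w$. Hence $T^\perp\subset T$. The Hamiltonian fields of $H$ preserve $\mu$, so they are tangent to $W$. They span an isotropic subspace $V\subset T$.

The fiber of $H|_W$ has tangent space $T\cap V^\perp$ at $w$. This space contains its orthogonal $T^\perp+V$, so its dimension is at least $\dim M$. By generic smoothness and semicontinuity, all fibers of $H|_W$ have dimension at least $\dim M$ everywhere.
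\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fiber}]
The equivalence of (1) and (3) is Proposition \ref{p:iso} for $(\wt X,K')$. The equivalence of (1) and (2) follows from Lemma \ref{l:Poisson}.
\end{proof}

\subsection{Deforming nilpotent Higgs bundles}

\begin{prop}\label{p:deform}
Assume the hypotheses of Theorem \ref{th:main}(2). Let $C\to S$ be a map from a smooth connected curve whose image meets $S^\circ$. Then every irreducible component of $\cN^{\rel}_\pi\times_SC$ dominates $C$.
\end{prop}

Replace $S$ by $C$. Let $\xi=(\cE,\ph)$ be a $k$-point of the nilpotent cone of a fiber $X=\frX_s$. We must show that $\xi$ is a specialization of a nilpotent point over the generic point of $C$.

\subsubsection{The case of a smooth fiber}
Choose a point $x\notin\Sigma$ near which $\ph$ stays in its generic orbit. The orbit map is smooth, so we can trivialize $\cE$ on the formal disk at $x$ in such a way that $\ph=e\,dz$ with $e\in\frg^*$ constant. Choose a cocharacter $\chi$ with $\chi(c)e=c^2e$.

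Let $t$ be a coordinate at $s$. Modulo $t^j$, the deformation of $(X,\Sigma)$ is trivial on the affine curve $X\setminus\{x\}$ and on the disk, compatibly in $j$. It is therefore obtained by regluing the disk along $z\mapsto\gamma(z)$, where $\gamma\equiv z\bmod t$. Since
\[
e\,d\gamma=\chi\bigl(\sqrt{\gamma'}\bigr)\,e\,dz,
\]
the element $\chi(\sqrt{\gamma'})$ glues the constant Higgs bundles on the two pieces. All invariants of the result vanish. We obtain a $k[\![t]\!]$-point of $\cN^{\rel}_\pi$ through $\xi$ that dominates $C$.

\subsubsection{The case of a singular fiber}
The map to the moduli stack for the adjoint group, with level the image of $K$, is smooth. Nilpotent covectors vanish on the center of $\frg$, so $\cN^{\rel}_\pi$ is pulled back along this map. We may therefore assume that $G$ is adjoint. Put $\ell=\dim\Bun_K(X)$. We first show that
\begin{equation}\label{good}
\dim T^*\Bun_K(X)\le2\ell ,
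\end{equation}
that is, that $\Bun_K(X)$ is good in the sense of \cite[\S1.1]{BD}.

Let $\Bun'$ classify $G$-bundles on $X$ with Borel reductions along $\sigma$. If $g$ is the arithmetic genus, its dimension is $\ell'=(g-1)\dim G+|\sigma|\dim\cB$. Its Higgs fields have nilpotent residues, so its Hitchin map lands in $\bigoplus_jH^0(X,\om^{d_j}((d_j-1)\sigma))$. Since $d_j\ge2$, hyperbolicity gives $H^0(X,\om(\sigma)^{1-d_j})=0$. By duality and Riemann--Roch, the target has dimension
\[
\sum_j\bigl((2d_j-1)(g-1)+(d_j-1)|\sigma|\bigr)=\ell'.
\]
The zero fiber has dimension $\ell'$ by Theorem \ref{th:fiber}. It meets every component of $T^*\Bun'$, because these components are closed and conic. Thus $\dim T^*\Bun'\le2\ell'$.

At a point whose automorphism group has dimension $a$, the cotangent space has dimension $\ell'+a$. So the last inequality says that, for every $a$, the locus where the automorphism group has dimension at least $a$ has codimension at least $a$. The map $\Bun_K(X)\to\Bun'$ is smooth and injective on automorphism groups. Hence $\Bun_K(X)$ has the same property, which proves \eqref{good}.

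Locally on $\Bun_K(\pi)$, the stack $T^*(\Pi)$ is the kernel of a map of vector bundles whose ranks differ by $\ell$. It therefore has dimension at least $2\ell+1$ everywhere. By \eqref{good}, an irreducible component $W$ of $T^*(\Pi)$ through $\xi$ dominates $C$.

Let $A$ be the closure of $H(W)$ in the relative Hitchin base. It is an irreducible affine cone over $C$, of some dimension $r+1$. Lemma \ref{l:Poisson}, applied at a general point of $W$, gives $\dim W\ge\ell+r+1$. The vertex of the $r$-dimensional cone $A_s$ is cut out set-theoretically by $r$ homogeneous functions of positive degree. After shrinking $C$, homogeneous lifts of these functions cut out the vertex section of $A$, by properness of the associated weighted projective scheme.

It follows that $W\cap\cN^{\rel}_\pi$ has dimension at least $\dim W-r\ge\ell+1$ at $\xi$. On the other hand, $\dim\cN_X=\ell$ by Theorem \ref{th:fiber}. So a component of $\cN^{\rel}_\pi$ through $\xi$ dominates $C$. This proves Proposition \ref{p:deform}. \qed

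\subsection{End of the proof of Theorem \ref{th:main}}

\subsubsection{Part (2)}
The fibers are Lagrangian by Theorem \ref{th:fiber}. Suppose some component of $\cN^{\rel}_\pi$ does not dominate $S$. Choose a point lying on this component and no other. Through its image in $S$, choose a curve that meets $S^\circ$ and is not contained in the closure of the image of the component. Proposition \ref{p:deform} gives a contradiction.

Thus every component dominates $S$, and has dimension $\dim\Bun_K(\pi)$. By part (1), the same holds for $\cN_\pi$. Proposition \ref{p:iso} shows that $\cN_\pi$ is isotropic over $S^\circ$, so it is Lagrangian.

A closed conic Lagrangian is determined by the images of its generic points in $\Bun_K(\pi)$ \cite[Lemma 2.1.2]{NY}. If it projects bijectively to $\cN^{\rel}_\pi$, these are the images of the generic points of $\cN^{\rel}_\pi$. This proves uniqueness.

\subsubsection{Part (3)}
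The first assertion is contained in Theorem \ref{th:fiber}. Let $\dim S=1$, and let $\Lambda$ be a closed conic Lagrangian with image $\cN^{\rel}_\pi$. The tautological form of $T^*\Bun_K(\frX_s)$ pulls back to zero on the smooth locus of $\Lambda_s$. For $s\in S^\circ$ this holds because $\Lambda$ is isotropic there. For other $s$ it follows from Lemma \ref{l:limit}, since the components of $\Lambda$ that meet this fiber dominate $S$. Hence every $\cN_{\frX_s}$ is isotropic. \qed

\subsection{Classification of spherical singularities}\label{ss:class}
We prove Theorem \ref{th:intro class}. By \S\ref{sss:patch}, the orbits for a node are those of $G$ on $\cB\times\cB$, so a node is spherical.

\subsubsection{The cusp}
Here $\cO/I=k$ and $\wt\cO/I=k[z]/z^2$. The orbits are those of $G$ on the tangent bundle $T\cB$, that is, those of $B$ on $\frg/\frb\simeq\frn^*$. A linear action has finitely many orbits if and only if its dual does \cite{Py}. By Kashin's theorem \cite{Ka}, $B$ has finitely many orbits on $\frn$ if and only if every simple factor of $G$ has type $A_1,A_2,A_3,A_4$ or $B_2$. This proves part (2).

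\subsubsection{Other singularities}
Now let $G$ have a simple factor outside this list, and let $(\cO,\frm)$ be spherical. Finiteness of orbits passes to equivariant quotients and to invariant subsets. We use this to exclude three cases.

If some branch is singular, the image of $\cO$ in the quotient $k[z]/z^2$ of the normalized branch is $k$. Then $G$ has finitely many orbits on $T\cB$, which is false.

If there are at least three branches, then $G$ has finitely many orbits on $\cB^3$. This is false, because a simple group of rank at least two satisfies $3\dim\cB>\dim G$.

Suppose there are two smooth tangent branches. In suitable coordinates, the image of $\cO$ in $(k[z]/z^2)^2$ is the diagonal. So $G(k[z]/z^2)$ has finitely many orbits on $T\cB\times_\cB T\cB$. Subtraction maps this space onto $T\cB$, equivariantly for $G(k[z]/z^2)\to G$. This is again a contradiction.

Thus there are two smooth branches with distinct tangents. The inclusion of $\cO$ into $k[\![x,y]\!]/(xy)\subset\wt\cO$ is then surjective on cotangent spaces, so it is an isomorphism. This proves part (1).

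\subsubsection{The group $\GL_2$}
A point of $\mathbb{P}^1(\wt\cO)$ is a torsion-free quotient of $\cO^2$ of rank one on each branch. Since $\cO$ is local, two such points lie in one orbit exactly when the quotients are isomorphic modules. An $ADE$ singularity has finitely many indecomposable torsion-free modules \cite{GK}, so it is spherical.

For the converse we use the standard Fitting ideal argument \cite[Chapter 8]{Yo}. Any other plane singularity has, in suitable coordinates, an equation $f$ in $(x,y)^4$ or in $(x,y^2)^3$. For $c\in k$, put $(a,b)=(x+cy,y^2)$ in the first case and $(a,b)=(x+cy^2,y^3)$ in the second. The ideal $J_c=(a,b)$ satisfies $f\in J_c^2$, so $f=aa'-bb'$ with $a',b'\in J_c$. The cokernel of $\left(\begin{smallmatrix}a&b\\ b'&a'\end{smallmatrix}\right)$ is torsion-free over $\cO$, and it has rank one on each branch because $f$ is reduced. Its first Fitting ideal is $J_c/(f)$. These ideals are distinct, so there are infinitely many orbits. \qed

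\section{The nilpotent cone near a node}

\subsection{The residue}
In this section $G=\GL_n$, and we identify $\frg^*$ with matrices by the trace form. Let $\pi$ be a nodal family, smooth outside a normal crossing divisor $D$, with $\Theta=T_S(-\log D)$ and any level. Let $t$ be a local equation of a branch of $D$. The residue $\rho$ of a logarithmic covector is a function on the restriction of $T^*_\Theta\Bun_K(\pi)$ to $\{t=0\}$. A point with values in a ring $R$ therefore has a residue $\rho\in R/tR$.

\begin{theorem}\label{th:pole}
Let $R$ be a discrete valuation ring, and consider an $R$-point of $\cN_\pi$ whose generic point lies over $S^\circ$. Then $\rho^n=0$ in $R/tR$. For $g,n\ge2$ and the universal curve over $\Mbar_g$, there is such a point with $\rho^{n-1}\ne0$.
\end{theorem}

\begin{cor}
For $g,n\ge2$, the closure of the cone of \cite{NY} in the ordinary cotangent stack over $\Mbar_g$ does not project injectively to $\cN^{\rel}_\pi$.
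\end{cor}
\begin{proof}
A point with $\rho\ne0$ has a pole when viewed as an ordinary covector, whereas its relative part is regular. Rescale it to remove the pole. The limit is a nonzero covector with zero relative part.
\end{proof}

\subsection{An estimate on an annulus}
Let $F\supset k$ be a complete algebraically closed non-archimedean field. Take $r_1<r_2$ in $|F^\times|$. Let $\cO_{r_1,r_2}$ be the ring of analytic functions on $r_1\le|x|\le r_2$, with the norm
\[
\Bigl\|\sum a_ix^i\Bigr\|=\max_i\ |a_i|\max(r_1^i,r_2^i).
\]
This ring is a principal ideal domain \cite[Theorem 2.2.9]{FvP}. So a nilpotent matrix over it has the form $\Phi=huh^{-1}$, with $\det h=1$ and $u$ strictly upper triangular. By Lemma \ref{l:adapted}, the element
\[
\tau(\Phi)=\Res\tr(\Phi\,dh\,h^{-1})\in F
\]
does not depend on $h$. Here $\Res$ is the coefficient of $dx/x$.

\begin{lemma}\label{l:annulus}
If $\|\Phi\|\le1$, then $|\tau(\Phi)|\le(r_1/r_2)^{1/n}$.
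\end{lemma}
\begin{proof}
Approximate $h$ and $u$ by Laurent polynomial matrices $h'$ and $u'$, with $u'$ strictly upper triangular. The matrices $\Phi'=h'u'\operatorname{adj}(h')$ are nilpotent and converge to $\Phi$. Moreover, $\tau(\Phi')=\Res\tr(u'\operatorname{adj}(h')\,dh')$ converges to $\tau(\Phi)$. We may thus assume that $\Phi$ has entries in $F[x^{\pm1}]$. We then choose $h$ and $u$ again over this principal ideal domain.

Let $\sfp$ be the projection of $F[x^{\pm1}]^n$ onto $F[x]^n$ that kills the negative powers of $x$, and put $T=\sfp\Phi\sfp$. The operator $\sfp\Phi(1-\sfp)$ has finite rank. Its norm is at most $r_1/r_2$, because for $i\ge j\ge1$ we have
\[
\|x^{i-j}\|=(r_1/r_2)^j\,\|x^i\|\,\|x^{-j}\|.
\]
Insert $1=\sfp+(1-\sfp)$ between the factors of $\sfp\Phi^n\sfp=0$. Every term other than $T^n$ contains $\sfp\Phi(1-\sfp)$. So $T^n$ has finite rank and norm at most $r_1/r_2$.

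We now use Tate's trace $\Tr$ \cite[\S1]{Ta}. For an operator with a power of finite rank, it is the sum of the nonzero eigenvalues. It is linear on any space of operators in which all products of some fixed length have finite rank. The bound on $T^n$ gives $|\Tr T|\le(r_1/r_2)^{1/n}$, so it suffices to show that $\Tr T=\tau(\Phi)$.

The operator $U=h\,\sfp u\sfp\,h^{-1}$ is nilpotent, and
\[
T-U=-(1-\sfp)\Phi\sfp+hu\,[h^{-1},\sfp]+h(1-\sfp)u\sfp h^{-1}.
\]
All three terms have finite rank, so $\Tr T=\Tr(T-U)$. The first and third terms have square zero. A computation on monomials gives $\Tr(a[b,\sfp])=-\Res\tr(a\,db)$ for Laurent polynomial matrices $a,b$. Hence
\[
\Tr T=-\Res\tr\bigl(hu\,d(h^{-1})\bigr)=\tau(\Phi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:pole}}

\subsubsection{The bound}
We may assume that $t$ is not a unit in $R$, that $R$ is complete with algebraically closed residue field, and that the point lifts to a chart $M$ of $\Bun_1(\pi)$. The point is then $[\psi]$, with $\psi$ as in Lemma \ref{l:DVR}. Choose a vector field $w$ on $M$ that is tangent to the other branches of $D$ and satisfies $w(t)=1$. Then $\rho=[\psi](tw)\bmod t$.

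At a node $p$ of the closed fiber, write the local equation as $xy=f_p$, and let $a_p$ be the exponent of $t$ in $f_p$. Trivialize $\cE$ there and put $\delta=x\partial_x-y\partial_y$. Write $\ph=\Phi_p\,dx/x$ and $\psi(\delta)=-q_p\,dx/x$. By \eqref{psi},
\[
q_p=\tr(\Phi_p\,\delta h\,h^{-1})\in R[\![x,y]\!]/(xy-f_p)
\]
for any $h$ that triangularizes $\Phi_p$ over the fraction field. Let $\tau_p\in R$ be the constant term of $q_p$ as a Laurent series in $x$.

Away from the nodes with $a_p>0$, the field $w$ itself has admissible lifts. We lift $tw$ there by multiplying them by $t$. At the remaining nodes we use \eqref{node lift}, which is $a_p\,y\partial_y$ modulo $t$. Thus $\kappa(tw)$ is represented modulo $t$ by the principal parts $a_p\,y\partial_y$, which vanish on the $x$-branches. On the $y$-branch we have $\psi(y\partial_y)=-q_p\,dy/y$. Taking residues gives
\begin{equation}\label{rho}
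\rho\equiv\pm\sum_pa_p\tau_p\pmod t .
\end{equation}

Let $F$ be the completed algebraic closure of the fraction field of $R$. For $|f_p|<r_1<r_2<1$, the matrix $\Phi_p$ has norm at most $1$ over $\cO_{r_1,r_2}$, and $\tau(\Phi_p)=\tau_p$. Apply Lemma \ref{l:annulus} and let $r_1\to|f_p|$ and $r_2\to1$. For $a_p>0$ we get $|\tau_p|^n\le|f_p|\le|t|$. By \eqref{rho}, $\rho^n=0$.

\subsubsection{Sharpness}
Let two rational curves $C_1,C_2$ meet in $g+1$ nodes. Choose a smoothing over $k[\![s]\!]$ with regular total space. Let $a$ and $b$ be the canonical sections of $\cL=\cO(C_1)$ and $\cO(C_2)\simeq\cL^{-1}$, so that $ab=s$. Make the base change $s=\epsilon^n$, and put $R=k[\![\epsilon]\!]$.

Let $\zeta$ be a primitive $n$th root of unity, and let $E_{ij}$ be the matrix units. Consider the endomorphism
\[
\Phi=\epsilon\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})+aE_{12}+\sum_{i=2}^{n-1}E_{i,i+1}-bE_{n1}
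\]
of $\cL\oplus\cO^{n-1}$. Its characteristic polynomial is $z^n-\epsilon^n+ab=z^n$. Fix a node $p$. It is nonseparating, so some global section $\eta$ of $\om$ is nonzero at $p$. The nilpotent Higgs field $\Phi\eta$ lifts to an $R$-point of $\cN_\pi$.

Trivialize $\cL$ near $p$, and take $x=a$ and $y=b$. Then $\Phi$ is conjugate by $\operatorname{diag}(x,1,\dots,1)$ to a matrix with entries in $R$. So $q_p$ is a unit times $\tr(\Phi E_{11})=\epsilon$. A change of coordinates multiplies $q_p$ by a unit, and a change of trivialization adds an element of $(x,y)$. These choices therefore do not affect the valuation of $\tau_p$ modulo $\epsilon^n$.

Let $t$ define the branch of the boundary of $\Mbar_g$ along which $p$ persists. Then $t$ has valuation $n$, and $p$ is the only node contributing to \eqref{rho}. Thus $\rho$ is a unit times $\epsilon$ in $R/\epsilon^n$, and $\rho^{n-1}\ne0$. \qed

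\end{document}
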